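\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sO}{{\mathcal{O}}}
\newcommand{\sA}{{\mathcal{A}}}
\newcommand{\sT}{{\mathcal{T}}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\h}{h^0_\theta}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\gen}{{\mathrm{gen}}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
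\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\begin{document}

\title[Slope filtrations and theta invariants]{Slope filtrations and theta invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Grayson-Stuhler filtration of euclidean lattices is cohomological, uniformly in the rank. For every lattice $E$ and every even $m$, there is a lattice $M$ of rank $m$ such that, at all scales, $\h(E\otimes M)$ differs by at most $\rk E$ from the value predicted by the Newton polygon of $E$. This is an arithmetic form of Faltings' criterion for semistability, in which the rank of $M$ is independent of the rank of $E$. The error term is optimal up to a factor $\log 2$.

The proof rests on a B\'ezout inequality for a family of slope filtrations parametrized by an elliptic curve.
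\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{} By a theorem of Faltings \cite{F}, a vector bundle $E$ on a smooth projective curve is semistable if and only if $H^0(E\otimes M)=H^1(E\otimes M)=0$ for some non-zero bundle $M$. Slopes are defined by means of determinants, but after a suitable twist they govern sections.

Euclidean lattices also carry a slope filtration $F^{\geq .}$, due to Stuhler \cite{St} and Grayson \cite{Gr}. Its degree function is $\deg E=-\log \operatorname{covol}E$. It is one of the five basic examples of Andr\'e's general theory \cite{A}, and the only one of the five whose behaviour under $\otimes$ was left open there. Chen and Yuan \cite{CY} have now proved that it is $\otimes$-multiplicative, as Bost had conjectured. This determines the slopes of $E\otimes M$. The present paper is about its sections.

The dimension of the space of sections is here replaced by the theta invariant \cite{GS}\cite{Bo}
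$$\h(E)=\log\theta(E),\qquad \theta(E)=\sum_{v\in E}e^{-\pi\|v\|^2}.$$
With $h^1_\theta(E)=\h(E^\vee)$, Poisson's formula reads $\h-h^1_\theta=\deg$.

\subsection{} Let $E(\la)$ denote $E$ with its norm multiplied by $e^{-\la}$, and put $\la^+=\max(\la,0)$. Our main result is the following.

\begin{thmA} Let $E$ be a euclidean lattice of rank $n$, and let $\mu_1\geq\dots\geq\mu_n$ be its breaks, counted with multiplicities. For every even $m>0$, there is a euclidean lattice $M$ of rank $m$ and degree $0$ such that, for all $\la\in\R$,
$$0\;\leq\; \h(E\otimes M(\la))-m\sum_{i=1}^n(\mu_i+\la)^+\;\leq\; n .$$
For odd $m$ the same holds with $1.1\,n$ on the right.
\end{thmA}

The sum $\sum(\mu_i+\la)^+$ is the Legendre transform of the Newton polygon of $E$. Per unit of rank, this polygon is therefore read off from a single theta series with precision $1/m$, {\it however large $n$ may be}. The bound $n$ cannot be replaced by $cn$ with $c<\log 2$ (\ref{opt}).

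\begin{corA} A euclidean lattice $E$ of degree $0$ is semistable if and only if, for every even $m$, there is a lattice $M$ of rank $m$ with
$$\h(E\otimes M)=h^1_\theta(E\otimes M)\leq \rk E.$$
\end{corA}

\subsection{} Below the critical slope there is a vanishing theorem.

\begin{thmB} Let $E$ be a euclidean lattice of rank $n$ without positive break. For every even $m>0$ and every $\delta\leq 0$, there is a euclidean lattice $M$ of rank $m$ and degree $\delta$ such that
$$\h(E\otimes M)\leq n\,(5+2|\delta|)\,e^{\delta}.$$
\end{thmB}

For $E=\Z$ this is the bound $e^\delta$ given by Siegel's mean value formula \cite{Si}, up to the linear factor. If all breaks of $E$ are $\leq-\eps$, it follows that $\h$ can be made $o(1)$ by a twist of degree $0$ and rank $(1+o(1))\,\eps^{-1}\log n$. Some multiple of $\log n$ is necessary (\ref{opt}).

\subsection{} Earlier work falls into two groups.

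Hoffmann \cite{H} gave the first arithmetic analogue of Faltings' theorem, over any number field. His sections are the vectors of a unit ball. He applies an adelic mean value formula to twists $M$ whose rank is large compared with that of $E$.

At the other end, the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS2}, conjectured by Dadush, concerns twists of rank one: if $E$ has no positive break, then $\theta(E(-\la))\leq 3/2$ as soon as $e^{\la}\geq 10(\log n+2)$. Recently, Letwin, Reis and Rothvoss \cite{LRR} have characterized such lattices up to a universal dilation by means of strongly log-concave densities, and have derived a reverse Minkowski theorem from this. Theta invariants of twists of rank one can only determine slopes up to an additive constant. Even an optimal reverse Minkowski theorem, applied to $E\otimes M$, would give an error proportional to $nm$ in theorem A, that is, of the order of the main term.

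What is new here is the range between these two, where $M$ has large but fixed rank and $E$ is arbitrary. None of the results just quoted is used in the proofs, nor is the theorem of Chen and Yuan.

\subsection{} The method is to vary the slope filtration. A gaussian random vector $v$ and a linear map $\varphi$ define a new degree function on the sublattices $\La$ of a lattice over $\Z[\sqrt{-1}]$: one adds to $\deg\La$ the logarithm of the probability that $\varphi(v)$ pairs integrally with $\La$. Let $S$ be the sum of the exponentials of its breaks. When $\varphi$ moves in a pencil parametrized by the elliptic curve $\C/\Z[\sqrt{-1}]$, the number $S$ jumps at special points, as Newton polygons do in Shatz's theorem. {\it The sum of all the jumps is at most a variance} ({\it theorem} \ref{bezout}). In rank one this is B\'ezout's theorem. In general, the jumps are Lelong numbers of the value function of a variational problem, whose Laplacian is controlled by a correlation inequality of Ginibre type \cite{Gi}\cite{RS1}.

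This occupies part I. In part II, we apply the inequality to one coordinate at a time, as in the Schwartz-Zippel lemma, to a lattice $M$ defined by a random congruence.

\subsection{} We do not prove the conjecture of \cite{RS2} that $\Z^n$ has the largest theta series among semistable lattices of degree $0$ (see \cite{ERS}). We do not treat general number fields, and the best constant in theorem A remains undetermined.

\bigskip
\begin{center}\large\bf I. A B\'ezout inequality for slope filtrations.\end{center}

\section{Theta invariants and gaussian vectors.}

\subsection{Theta invariants.} We shall use the following standard consequences of Poisson's formula (cf. \cite{Bo}), in which $E'$ is a saturated sublattice of $E$:
\begin{gather}
\h(E)-\h(E^\vee)=\deg E,\label{RR}\\
\h(E')\leq \h(E)\leq \h(E')+\h(E/E'),\label{sub}\\
\h(E(\la))\leq \h(E)+\rk E\cdot \la^+.\label{scale}
\end{gather}
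We write $E[t]$ for $E$ with its quadratic form multiplied by $t$.

\subsection{Correlation inequalities.} The {\it gaussian vector} of a euclidean lattice $\Gamma$ is the random $v\in\Gamma$ with law $e^{-\pi\|v\|^2}/\theta(\Gamma)$. Its fourth cumulant is the linear form $\kappa$ on quartic forms on $\Gamma_\R$ which is given on products of linear forms by
$$\kappa(a_1a_2a_3a_4)=\E(a_1a_2a_3a_4)-\E(a_1a_2)\E(a_3a_4)-\E(a_1a_3)\E(a_2a_4)-\E(a_1a_4)\E(a_2a_3).$$
We extend $\kappa$ linearly to complex and matrix-valued forms. The next lemma is due to Regev and Stephens-Davidowitz \cite{RS1}. We recall its proof, which is Ginibre's duplication argument \cite{Gi}.

\begin{lemma}\label{gin}
\begin{enumerate}
\item For every real quadratic form $q$, one has $\kappa(q^2)\geq0$.
\item For every subgroup $G\subset\Gamma$, the covariance of the gaussian vector of $G$ is at most that of $\Gamma$.
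\item For subgroups $G,G'$, one has $\theta(G)\theta(G')\leq\theta(G\cap G')\theta(G+G')$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $v'$ be an independent copy of $v$, and $v_\pm=v\pm v'$. The pair $(v_+,v_-)$ runs through the pairs which are congruent modulo $2\Gamma$, with weight $e^{-\pi(\|v_+\|^2+\|v_-\|^2)/2}$. Given their common class, $v_+$ and $v_-$ are thus independent with the same law. Hence $\E(F(v_+)F(v_-))\geq0$ for every real function $F$ of polynomial growth.

For $F=q-2\,\E q(v)$, this expectation is $2\kappa(q^2)$, whence (1). Let $a,l,l'$ be real linear forms. The choices $F=a\sin(l/2)$ and $F=\sin(l/2)\sin(l'/2)$ give
$$\Cov(a^2,\cos l)\leq0,\qquad \Cov(\cos l,\cos l')\geq0 .$$
The indicator function of a subgroup is an average of functions $\cos l$. This gives (2), and also (3) after replacing $\Gamma$ by $G+G'$.
\end{proof}

By (1), for real linear forms $a,a'$,
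\begin{equation}\label{pos}\Cov(a^2,a'^2)=\kappa((aa')^2)+2(\E aa')^2\geq 0.\end{equation}

\subsection{Hermitian lattices.} Put $\sO=\Z[\sqrt{-1}]$. A {\it hermitian lattice} is a free $\sO$-module of finite rank with a positive definite hermitian form. Its rank is taken over $\sO$. Its degree, its theta invariant and its gaussian vector are those of the underlying euclidean lattice. The slope filtration of that lattice is stable under $\sO$, so that there is only one notion of semistability. Since $\sqrt{-1}$ is an isometry,
\begin{equation}\label{circ}\E(aa')=0\quad\text{for $\C$-linear forms } a,a'.\end{equation}

We use column vectors, and $^*$ denotes the conjugate transpose. If $X>0$ is a hermitian matrix, the dual of $(\sO^n,X)$ is $(\sO^n,X^{-1})$, for the pairing $\operatorname{Re}(w^*x)$.

The letter $\La$ always denotes a saturated submodule of $\sO^n$, and $\La\vee\La'$ is the saturation of $\La+\La'$. Let $\iota$ be a matrix whose columns form a basis of $\La$. For a hermitian matrix $y>0$, we write $y_\La$ for its restriction to $\La$, and put
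$$\det y_\La=\det(\iota^*y\iota),\qquad y_\La^{-1}=\iota(\iota^*y\iota)^{-1}\iota^*.$$
Thus $y_\La^{-1}$ is the sum of the $ww^*$ over a $y$-orthonormal basis of $\C\La$, and $y_\La^{-1}\leq y^{-1}$. We put $\deg_X\La=-\log\det (X^{-1})_\La$. This is the degree of $\La$ in the dual of $(\sO^n,X)$.

\section{Slope filtrations twisted by a gaussian vector.}

\subsection{Degree functions.} A {\it degree function} is here a real function $d$ on the saturated submodules of $\sO^n$ such that $d(0)=0$ and
$$d(\La)+d(\La')\leq d(\La\vee\La')+d(\La\cap\La').$$
The Harder-Narasimhan formalism applies to such functions (cf. \cite{A}\cite{Co}).

\begin{lemma}\label{HN} There are a flag $0=\La_0\subsetneq\dots\subsetneq\La_k=\sO^n$ and breaks $\la_1>\dots>\la_k$ such that, for every $\La$,
$$d(\La)\leq\sum_j\la_j\rk\gr_j\La,\qquad \gr_j\La=(\La\cap\La_j)/(\La\cap\La_{j-1}),$$
with equality when $\La$ belongs to the flag.
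\end{lemma}

\begin{proof} As in \cite{A}, no boundedness assumption is needed to see that $d_\la=d-\la\rk$ has a maximum. If it is not attained at $\sO^n$, take $\La'$ of maximal rank with $d_\la(\La')>d_\la(\sO^n)$. For $\La\not\subset\La'$, one has $d_\la(\La\vee\La')<d_\la(\La')$, hence $d_\la(\La\cap\La')>d_\la(\La)$. One concludes by induction on $n$.

If $\la>\la'$, the defining inequality shows that every maximizer of $d_\la$ is contained in every maximizer of $d_{\la'}$. Let the $\la_j$ be the corners of the piecewise affine function $\la\mapsto\max d_\la$. The maximizers for the other values of $\la$ form a flag, and both $\La_{j-1}$ and $\La_j$ maximize $d_{\la_j}$. Finally,
$$d(\La\cap\La_j)-d(\La\cap\La_{j-1})\leq d((\La\cap\La_j)\vee\La_{j-1})-d(\La_{j-1})\leq\la_j\rk\gr_j\La.\qedhere$$
\end{proof}

\begin{defn} With $n_j=\rk\La_j/\La_{j-1}$, we put $S(d)=\sum_j n_je^{\la_j}$.
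\end{defn}

\begin{lemma}\label{S}
\begin{enumerate}
\item $S(d)\geq n\,e^{d(\sO^n)/n}$.
\item If $\nu_1\geq\dots\geq\nu_n$ and $d(\La)\leq\nu_1+\dots+\nu_{\rk\La}$ for all $\La$, then $S(d)\leq\sum e^{\nu_i}$. In particular, $d\leq d'$ implies $S(d)\leq S(d')$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) is the convexity of $\exp$. In (2), the Newton polygon of $d$ lies below the concave polygon with slopes $\nu_i$, since its vertices do. So the breaks are weakly majorized by the $\nu_i$, and $\exp$ is convex and increasing.
\end{proof}

\subsection{Twisted degrees.}\label{tw} Let $X>0$ be a hermitian matrix of size $n$, let $\Gamma$ be a hermitian lattice with gaussian vector $v$, and let $\varphi:\Gamma\to\C^n$ be $\sO$-linear. We often write $\varphi$ for $\varphi(v)$. Put
$$P_\varphi(\La)=\Prob(w^*\varphi\in\sO\ \text{ for all } w\in\La),\qquad d_{X,\varphi}=\deg_X+\log P_\varphi .$$
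We shall study $d_{X,\varphi}$ through the series
$$Z_\La(y)=\sum_{w\in\La}e^{-\pi w^*yw}f(w),\qquad f(w)=\E\exp\big(2\pi\sqrt{-1}\operatorname{Re}(w^*\varphi)\big),$$
and we write $Z=Z_{\sO^n}$.

Poisson's formula applies to it in two ways. Let $\varphi'(w)\in\Gamma_\R^\vee$ be the form $\operatorname{Re}(w^*\varphi)$. Summation over $\Gamma$ shows that $0<f\leq1$ and that
\begin{equation}\label{P1}Z_\La(y)=\theta(\La\times\Gamma^\vee)/\theta(\Gamma^\vee),\end{equation}
where $(w,\omega)\in\La\times\Gamma^\vee$ has squared norm $w^*yw+\|\omega+\varphi'(w)\|^2$. Summation over $\La$ gives
\begin{equation}\label{P2}
Z_\La(y)\det y_\La=\E\sum_{p\in\sO^{\rk\La}}\exp\big(-\pi(p-\iota^*\varphi)^*(\iota^*y\iota)^{-1}(p-\iota^*\varphi)\big).
\end{equation}
Therefore, using dominated convergence for the second assertion,
\begin{equation}\label{lim}
Z_\La(y)\det y_\La\geq P_\varphi(\La),\qquad \lim_{y_\La\to0}Z_\La(y)\det y_\La= P_\varphi(\La).
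\end{equation}
In particular $d_{X,\varphi}(\La)$ is the limit of $\log Z_\La(\eps X^{-1})+\rk\La\cdot\log\eps$ as $\eps\to0$. By \eqref{P1} and \ref{gin} (3), {\it $d_{X,\varphi}$ is a degree function}. We put $S(X,\varphi)=S(d_{X,\varphi})$.

\subsection{Variation in a pencil.} Let $x:\Gamma\to\sO^n$ and $\xi:\Gamma\to\C^n$ be $\sO$-linear. For $T\in\C$, put $\varphi_T=Tx+\xi$ and $S(T)=S(X,\varphi_T)$. This depends only on the class of $T$ in $\C/\sO$. Put also
$$P_\gen(\La)=\Prob(w^*x=0\text{ and }w^*\xi\in\sO\ \text{ for all }w\in\La).$$
Then $P_{\varphi_T}\geq P_\gen$, with equality for all $T$ outside a countable set. Hence $S(T)\geq S_\gen:=S(\deg_X+\log P_\gen)$, with equality outside that set.

\begin{thm}\label{bezout} One has
$$\sum_{T\in\C/\sO}\big(S(T)-S_\gen\big)\;\leq\;\E(x^*Xx).$$
\end{thm}

\begin{ex} Let $n=1$ and $X=1$. Then $S(T)-S_\gen$ is the probability that $x\neq0$ and $Tx+\xi\in\sO$. Multiplication by $x$ has degree $|x|^2$ on $\C/\sO$, so the theorem holds with equality.
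\end{ex}

The proof occupies the next two sections.

\section{A variational problem.}

\subsection{The action.} Let $H(y,T)=\log Z(y)$, formed with $\varphi=\varphi_T$. It is smooth, convex in $y$, and $\sO$-periodic in $T$. Define a hermitian matrix $b=b(y,T)$ by $d_yH=-\tr(b\,dy)$.

By \eqref{P1}, $b$ is $\pi$ times the covariance of the component $w$ of a gaussian vector. Hence $b\geq0$, and by \eqref{pos} {\it the linear map $-d_yb$ sends positive semidefinite matrices to positive semidefinite matrices}.

By \eqref{P2}, $H+\log\det y$ is, up to a constant, the theta invariant of the hermitian lattice $\Gamma\times\sO^n$ with the form
\begin{equation}\label{form}\|v\|^2+q,\qquad q=(p-\varphi_T(v))^*y^{-1}(p-\varphi_T(v)).\end{equation}
In this section, $\langle\,\cdot\,\rangle$, $\Cov$ and $\kappa$ refer to the gaussian vector $(v,p)$ of that lattice, while $\E$ still refers to $\Gamma$. With $\zeta=y^{-1}(p-\varphi_T)$, one finds
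\begin{equation}\label{b}b=y^{-1}-\pi\langle\zeta\zeta^*\rangle\leq y^{-1}.\end{equation}
Moreover, for every complex matrix $K$,
\begin{equation}\label{top}
\pi\langle(x+K\zeta)(x+K\zeta)^*\rangle\leq\pi\,\E(xx^*)+Ky^{-1}K^*.
\end{equation}
Indeed, apply \ref{gin} (2) to $\Gamma\times\sO^n\subset\Gamma\times N^{-1}\sO^n$ and let $N\to\infty$. In the limit, $v$ has its original law, and $\zeta$ is an independent continuous gaussian vector with covariance $(\pi y)^{-1}$.

\smallskip
Fix $\eps,R>0$. A {\it path} is a $C^1$ family of hermitian matrices $y(r)$, $0\leq r\leq R$, with $y(0)=\eps X^{-1}$ and $\dot y>0$. Its {\it action} is
$$I_T(y)=\int_0^R\big(H(y,T)+\log\det(X\dot y)+n-\tr(X\dot y)\big)\,dr,$$
and we put $U(T)=\sup_yI_T(y)$.

\begin{prop}\label{geod} The supremum is attained by a unique path, which is smooth in $(r,T)$. Along it, $W=\dot y^{-1}$ satisfies
$$\dot W=-b,\qquad W(R)=X.$$
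In particular $\dot y\leq X^{-1}$, and $U$ is a smooth function on $\C/\sO$.
\end{prop}

\begin{proof} For a continuous family $y>0$, put
$$(\sT y)(r)=\eps X^{-1}+\int_0^r\Big(X+\int_s^Rb(y(s'),T)\,ds'\Big)^{-1}ds.$$
The displayed equations say that $\sT y=y$.

Let $y$ be a path. In $I_T(z)$, replace $H(z,T)$ by its minorant $H(y,T)-\tr(b(y,T)(z-y))$. The resulting functional of $z$ agrees with $I_T$ at $y$. Up to a constant it is the integral of $\log\det\dot z-\tr(\dot z(X+\int_r^Rb))$, so its unique maximizer is $\sT y$. Thus $I_T(\sT y)\geq I_T(y)$, with equality only if $\sT y=y$. Since $0\leq b\leq X/\eps$ along paths, their images under $\sT$ form a relatively compact set in the $C^1$ topology, and the derivatives of these images are bounded below by a positive definite matrix. So $I_T$ has a maximum, and every maximizer is a fixed point.

Let $y$ be a fixed point and $Y=\dot y$. The derivative of $\sT$ at $y$ is
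$$(\sT'z)(r)=\int_0^rY(s)\Big(\int_s^R-d_yb\,(z(s'))\,ds'\Big)Y(s)\,ds .$$
It preserves pointwise positivity. For $z=Y$ the inner integral is $b(s)-b(R)\leq b(s)$, and $YbY=\dot Y$. Hence $\sT'Y\leq Y-Y(0)\leq cY$ for some $c<1$. So $\sT'$ has norm $\leq c$ for the norm $\inf\{t: -tY\leq z\leq tY\}$, and $1-\sT'$ is invertible.

Now rescale $[0,R]$ to $[0,1]$ and let $(R,T)$ vary. By the implicit function theorem and the compactness just noted, the fixed points are finite in number, this number is locally constant, and they depend smoothly on $(R,T)$. For small $R$, the map $\sT$ is a contraction of the set $\eps X^{-1}\leq y\leq(1+\eps)X^{-1}$, which contains all fixed points. So the number is always $1$.
\end{proof}

\subsection{The Laplacian of the action.} Write $\partial=\partial/\partial T$ and $\db=\partial/\partial\bar T$.

\begin{prop}\label{lap} For all $\eps$ and $R$, one has $\ \partial\db U\leq\pi\,\E(x^*Xx)$.
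\end{prop}

\begin{proof} Let $y(r,T)$ be the optimal path, $Y=\dot y$ and $W=Y^{-1}$. All derivatives below are total derivatives in the variables $(r,T)$. Note that $\db y=(\partial y)^*$. Put
$$\eta=x+(\partial y)\zeta,\qquad A=\pi\langle\eta\eta^*\rangle-\partial y\,y^{-1}\,\db y,\qquad \gamma=\pi\langle\eta\zeta^*\rangle-\partial y\,y^{-1}.$$
For fixed $(v,p)$, one has
\begin{align*}
\partial q&=-\zeta^*\eta,&\db q&=-\eta^*\zeta,&\dot q&=-\zeta^*Y\zeta,\\
\partial\zeta&=-y^{-1}\eta,&\db\zeta&=-y^{-1}(\db y)\zeta,&\dot\zeta&=-y^{-1}Y\zeta .
\end{align*}
For each of these three derivations $D$, one has $D\langle F\rangle=\langle DF\rangle-\pi\Cov(F,Dq)$, where $\Cov$ is $\C$-bilinear. By \eqref{circ},
\begin{align*}
\Cov(\zeta^*\eta,\eta^*\zeta)&=\kappa(|\zeta^*\eta|^2)+\tr(\langle\eta\eta^*\rangle\langle\zeta\zeta^*\rangle),\\
\Cov(\eta\eta^*,\zeta^*Y\zeta)&=\kappa(\eta\eta^*\cdot\zeta^*Y\zeta)+\langle\eta\zeta^*\rangle Y\langle\zeta\eta^*\rangle .
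\end{align*}

We first differentiate $\partial H=-\tr(y^{-1}\partial y)+\pi\langle\zeta^*\eta\rangle$. This gives
\begin{align*}
\partial\db H={}&-\tr(y^{-1}\partial\db y)+\tr(y^{-1}\db y\,y^{-1}\partial y)+\pi^2\Cov(\zeta^*\eta,\eta^*\zeta)\\
&+\pi\big\langle-\eta^*y^{-1}\eta+\zeta^*(\partial\db y-\partial y\,y^{-1}\db y)\zeta\big\rangle,
\end{align*}
that is, by \eqref{b},
\begin{equation}\label{e1}
\partial\db H=-\tr\big(b\,(A+\partial\db y)\big)+\pi^2\kappa(|\zeta^*\eta|^2).
\end{equation}
Next, from $\dot\eta=(\partial Y-\partial y\,y^{-1}Y)\zeta$ we get
\begin{equation}\label{e2}
\begin{split}
\dot A&=\gamma Y\gamma^*+(\partial Y)\gamma^*+\gamma\,\db Y+\pi^2\kappa(\eta\eta^*\cdot\zeta^*Y\zeta)\\
&\geq-\partial Y\,W\,\db Y+\pi^2\kappa(\eta\eta^*\cdot\zeta^*Y\zeta),
\end{split}
\end{equation}
the difference being $(\gamma Y+\partial Y)W(\gamma Y+\partial Y)^*$.

Let $J=\tr(W(A+\partial\db y))$. We have $\dot W=-b$ and
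$$\partial\db\log\det Y=\tr(W\partial\db Y)-\tr(W\,\partial Y\,W\,\db Y).$$
So \eqref{e1} and \eqref{e2} give
$$\dot J\;\geq\;\partial\db(H+\log\det Y)+\pi^2\kappa\big(\eta^*W\eta\cdot\zeta^*Y\zeta-|\zeta^*\eta|^2\big).$$
By Lagrange's identity for the vectors $W^{1/2}\eta$ and $Y^{1/2}\zeta$, the argument of $\kappa$ is a sum of squares of real quadratic forms in $(v,p)$. The last term is therefore non-negative, by \ref{gin} (1). Integrating in $r$, and using $W(R)=X$ and the fact that $y(0)$ does not depend on $T$, we obtain
$$\partial\db U\leq J(R)-J(0)-\tr(X\,\partial\db y(R))=\tr(XA(R))-\tr(W(0)A(0)).$$
Finally $A(0)=\pi\langle xx^*\rangle\geq0$, and $A(R)\leq\pi\,\E(xx^*)$ by \eqref{top}.
\end{proof}

\section{The slope filtration as a limit of the action.}

From now on, $\eps\to0$, $\ell=\log(1/\eps)$ and $R=(S(X,0)+1)\,\ell$. We write $U_\eps$ for $U$. In \ref{up} and \ref{low}, we fix a point $T_0$. We let $\La_j,\la_j,n_j$ be the flag, the breaks and the multiplicities of $d=d_{X,\varphi_{T_0}}$, and we put $P=P_{\varphi_{T_0}}$, $c_j=e^{\la_j}$ and $c_{k+1}=0$.

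\subsection{Upper bound.}\label{up} Let $\theta_\La(y)=\sum_{w\in\La}e^{-\pi w^*yw}$, and let $b_\La(y)$ be $\pi$ times the covariance of the gaussian vector of $(\La,y)$. Put
$$\Phi=\sum_j(c_j-c_{j+1})\log\theta_{\La_j},\qquad \beta=\sum_j(c_j-c_{j+1})\,b_{\La_j}.$$
Then $\Phi\geq 0$, $d\Phi=-\tr(\beta\,dy)$, and $\Phi(\eps X^{-1})=S(T_0)\,\ell+O(1)$.

\begin{lemma}\label{super} For every $\delta>0$ there is $\nu>0$ such that, for all $y>0$,
$$Z(y)\leq e^\delta\det\Big(1+X^{-1}\big(\beta(y)+\nu(X^{-1}+y)^{-1}\big)\Big).$$
\end{lemma}

\begin{proof} Suppose that for each integer $\nu$ the inequality fails for some $y=y^{(\nu)}$. We pass to subsequences freely. The positive constants $c,c',C$ will not depend on $\nu$.

By reduction theory, $\sO^n$ has a basis $w_1,\dots,w_n$ in which $y$ lies within a constant factor of its diagonal part. We may assume that $w_i^*yw_i$ is bounded for $i\leq h$ and tends to infinity for $i>h$. Let $\La$ be spanned by $w_1,\dots,w_h$. The theta series of the quotient $\sO^n/\La$ tends to $1$. By \eqref{sub} and $f\leq1$,
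\begin{equation}\label{Zup}
Z\leq Z_\La+o(\theta_\La),\qquad Z_\La\leq\theta_\La\leq C/\det y_\La.
\end{equation}
By \ref{gin} (2), $\beta\geq c_kb_{\sO w_i}\geq c'\,w_iw_i^*/(w_i^*yw_i)$ for $i\leq h$. Averaging over $i$ gives $\beta\geq c\,y_\La^{-1}$.

Let $s_1,\dots,s_h$ be the eigenvalues of $y_\La$ with respect to $(X^{-1})_\La$, so that $\det y_\La=e^{-\deg_X\La}\prod s_i$. Since $(X^{-1}+y)^{-1}\geq(X^{-1}+y)_\La^{-1}$, the determinant in the lemma is at least $\prod(c/s_i+\nu/(1+s_i))$. By \eqref{Zup} and our assumption,
$$\prod_{i=1}^h\Big(c+\frac{\nu s_i}{1+s_i}\Big)=O(e^{\deg_X\La}).$$
As $\deg_X$ is bounded above, all $s_i$ tend to $0$. Also $\deg_X\La$ is bounded below, which leaves finitely many possibilities for $\La$. So we may assume that $\La$ is fixed and that $y_\La\to0$.

By \eqref{lim} and \eqref{Zup}, we now have $Z\leq(1+o(1))P(\La)/\det y_\La$. On the other hand, Poisson's formula gives $b_{\La'}\geq(1-o(1))\,y_{\La'}^{-1}$ for every fixed $\La'\subset\La$. By \ref{gin} (2),
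$$\beta\geq(1-o(1))\sum_j(c_j-c_{j+1})\,y^{-1}_{\La\cap\La_j}.$$
In a $y$-orthonormal basis of $\C\La$ adapted to the flag, the last sum is diagonal, and the entry $c_j$ occurs $\rk\gr_j\La$ times. By \ref{HN},
$$\det(1+X^{-1}\beta)\geq(1-o(1))\,\frac{e^{d(\La)}}{\prod s_i}=(1-o(1))\,\frac{P(\La)}{\det y_\La}.$$
This contradicts the choice of $y$. The case $\La=0$ is included, all products being empty.
\end{proof}

\begin{prop}\label{upper} One has $\ \limsup U_\eps(T_0)/\ell\leq S(T_0)$.
\end{prop}

\begin{proof} Apply $\log\det(B\dot y)\leq\tr(B\dot y)-n$ to $B=X+\beta+\nu(X^{-1}+y)^{-1}$. By the lemma, the integrand of the action is at most
$$\delta+\tr((B-X)\dot y)=\delta+\frac{d}{dr}\big(\nu\log\det(X^{-1}+y)-\Phi(y)\big).$$
On the optimal path, $y(R)\leq(\eps+R)X^{-1}$. Hence $U_\eps(T_0)\leq\delta R+S(T_0)\ell+O(\log\ell)$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Lower bound.}\label{low} Let $U_\eps(T_0;\varrho)$ denote the mean of $U_\eps$ on the circle with center $T_0$ and radius $\varrho$.

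\begin{prop}\label{lower} One has $\ U_\eps(T_0;\sqrt\eps)\geq S(T_0)\,\ell-O(1)$.
\end{prop}

\begin{proof} Split the flag orthogonally with respect to $X^{-1}$, and let $y(r)$ be $s_j(r)X^{-1}$ on the $j$-th summand, where
$$s_j(0)=\eps,\qquad \dot s_j=\min(s_j/c_j,1).$$
Thus $s_j=\eps e^{r/c_j}$ up to the time $r_j=c_j\log(c_j/\eps)$. For small $\eps$ one has $R>r_1>\dots>r_k>0$, since $c_1\leq S(X,0)$.

At a given time $r$, let $h$ be the number of indices $j$ with $r_j>r$. By \eqref{lim},
$$H(y,T_0)\geq\log Z_{\La_h}(y)\geq d(\La_h)-\sum_{j\leq h}n_j\log s_j=-\log\det(X\dot y).$$
Therefore
$$I_{T_0}(y)\geq\sum_j n_j\int_0^R(1-\dot s_j)\,dr=S(T_0)\,\ell-O(1).$$

We use the same path for all $T$ with $|T-T_0|^2=\eps$. When $T_0$ is replaced by $T$, the form \eqref{form} changes by $\eps\,x^*y^{-1}x-2\operatorname{Re}((T-T_0)\zeta^*x)$. The second term has mean zero on the circle. By Jensen's inequality and \eqref{top} with $K=0$, the mean of $H(y,T)$ on the circle is at least $H(y,T_0)-\pi\eps\,\E(x^*y^{-1}x)$. Since $\int_0^R(\eps/s_j)\,dr=O(1)$, the proposition follows.
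\end{proof}

\subsection{Proof of theorem \ref{bezout}.} Let $\sigma=\E(x^*Xx)$. By \ref{lap}, the function $4\pi\sigma-\Delta U_\eps$ is the density of a positive measure on $\C/\sO$, whose total mass is $4\pi\sigma$.

Take distinct points $T_1,\dots,T_N$, and $\varrho<1/2$ such that the discs of radius $\varrho$ around them are disjoint. If the $i$-th disc has mass $m_i$, Green's formula gives
$$U_\eps(T_i;\sqrt\eps)-U_\eps(T_i;\varrho)\leq\frac{m_i}{2\pi}\log\frac{\varrho}{\sqrt\eps}\leq\frac{m_i}{4\pi}\,\ell .$$
The sum of the left-hand sides is thus at most $\sigma\ell$.

Since $f\leq1$, the function $U_\eps$ is bounded above by its analogue for $\varphi=0$, which is $O(\ell)$ by \ref{upper}. Moreover $S(T)=S_\gen$ almost everywhere on each circle. By \ref{upper} and Fatou's lemma, $\limsup U_\eps(T_i;\varrho)/\ell\leq S_\gen$. Together with \ref{lower}, this gives $\sum_i(S(T_i)-S_\gen)\leq\sigma$. \qed

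\bigskip
\begin{center}\large\bf II. Theta invariants of tensor products.\end{center}

\section{Twists of rank one.}

\subsection{A reverse Minkowski estimate.} The single point $T=0$ in theorem \ref{bezout} gives an estimate of the kind studied in \cite{RS2} and \cite{LRR}. We need it with explicit constants. Put
$$\psi(u)=\frac{e^{\pi(1-u)}}{2\pi-1}.$$

\begin{prop}\label{RM} Let $V$ be a hermitian lattice of rank $n$ without positive break. For $u\geq1$,
$$\h(V[u])\leq n\,\psi(u),\qquad \h(V[1/u])\leq n\,(\log u+\psi(u)).$$
\end{prop}

\begin{proof} Let $\rho(t)$ be the supremum of $\h(V'[t])/\rk V'$ over the semistable hermitian lattices $V'$ of degree $0$ and rank $\leq n$. It is finite, since their non-zero vectors have norm $\geq1$, and it is convex in $t$. By \eqref{RR}, $\rho(1/t)=\rho(t)+\log t$. By \eqref{sub} and \eqref{scale}, applied to the slope filtration, every hermitian lattice $V''$ of rank $\leq n$ without positive break satisfies $\h(V''[t])\leq\rho(t)\rk V''$. It remains to show that $\rho\leq\psi$ on $[1,\infty[$.

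Fix $t$ and $\delta>0$. Choose $V'=(\sO^h,X)$, semistable of degree $0$, with $\h(V'[t])\geq h\rho(t)-\delta$. Apply \ref{bezout} with $\Gamma=V'[t]$, $x=\mathrm{id}$ and $\xi=0$. Here $S(0)=h$, and
$$P_\gen(\La)=\theta(\La^\perp[t])/\theta(V'[t])\leq e^{(\delta-\rho(t))\rk\La}.$$
Since $\deg_X\leq0$, lemma \ref{S} gives $S_\gen\leq he^{\delta-\rho(t)}$. Hence
\begin{equation}\label{var}\E(x^*Xx)\geq h\,(1-e^{\delta-\rho(t)}).\end{equation}

For $t=1$, the dual of $V'$ is an equally good choice. Differentiating \eqref{RR} shows that the two values of $\E(x^*Xx)$ add up to $h/\pi$. So $1-e^{-\rho(1)}\leq1/2\pi$, that is, $e^{\rho(1)}-1\leq\psi(1)$.

For general $t$, the convex function $\h(V'[t])$ has derivative $-\pi\,\E(x^*Xx)$. Letting $\delta\to0$ in \eqref{var}, we get $\rho(t-s)\geq\rho(t)+\pi s(1-e^{-\rho(t)})$ for $0<s<t$. Hence $e^{\pi t}(e^{\rho(t)}-1)$ is non-increasing, and $\rho\leq e^\rho-1\leq\psi$ on $[1,\infty[$.
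\end{proof}

\subsection{Absorbing a twist into the metric.} In the rest of this section and in \ref{mean}, $V=(\sO^n,X_1)$ is semistable of degree $0$.

\begin{lemma}\label{absorb} Let $u\geq1$, let $x$ be the gaussian vector of $V[1/u]$, and let $P(\La)=\Prob(x\in\La^\perp)$. For every $0<X\leq X_1$, there is $0<X'\leq X_1$ such that
$$\deg_X+\log P\leq\deg_{X'},\qquad \tr(X_1^{-1}X')\leq\frac1u\tr(X_1^{-1}X)+n\,\psi(u).$$
\end{lemma}

\begin{proof} By \ref{gin} (3), $\log P$ is a degree function. Let $\La_j$ be its flag, $\la_j\leq0$ its breaks and $n_j$ their multiplicities. We have $\theta(V[1/u])\geq u^n$ by \eqref{RR}. So \ref{RM}, applied to $\La^\perp$, gives $\log P(\La)+\rk\La\cdot\log u\leq n\psi(u)$. Taking $\La$ in the flag, we get
$$\sum_jn_j(e^{\la_j}-1/u)^+\leq\sum_jn_j(\la_j+\log u)^+\leq n\,\psi(u).$$

Split the flag orthogonally with respect to $X^{-1}$, with projectors $\Pi_j$, and put $X'=\sum e^{\la_j}\Pi_jX$. The matrices $\Pi_jX$ are positive semidefinite with sum $X$, so that $X'\leq X$. They satisfy $0\leq\tr(X_1^{-1}\Pi_jX)\leq n_j$, since $X_1^{-1}\leq X^{-1}$. The second inequality follows.

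On $\La_j$ one has $X'^{-1}\leq e^{-\la_j}X^{-1}$. Hadamard's inequality, in an $X^{-1}$-orthonormal basis of $\C\La$ adapted to the flag, gives
$$\deg_{X'}\La\geq\deg_X\La+\sum_j\la_j\rk\gr_j\La\geq\deg_X\La+\log P(\La).\qedhere$$
\end{proof}

\section{Twists of higher rank.}

\subsection{A mean value inequality.}\label{mean} Let $g\geq1$, and let $s\geq2$ and $N\geq 1$ be powers of $2$. Put
$$u_1=s,\qquad u_i=2^{i-2}s\ \ (i\geq2),\qquad Q_i=u_1\cdots u_{i-1},\qquad F=\bigoplus_{i=1}^g\sO[1/u_i].$$
Let $\sA\subset\C/\sO$ be the kernel of the power of $1+\sqrt{-1}$ of norm $N$. For $a\in\sA^g$, consider the hermitian lattice
$$M_a=\Big\{z\in F:\ \sum a_iz_i=0\text{ in }\C/\sO\Big\}.$$
It has index at most $N$ in $F$. Hence $\deg M_a\geq\delta_0$, where $e^{\delta_0}=Q_{g+1}/N$.

\begin{thm}\label{MV} For every semistable hermitian lattice $V$ of rank $n$ and degree $0$,
$$\frac1{N^g}\sum_{a\in\sA^g}\theta(V\otimes_\sO M_a)^{1/n}\;\leq\;\exp\Big(\frac{e^{-s}}2\Big)\Big(1+\frac{s+2.65}{\pi}\,e^{\delta_0}\Big).$$
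\end{thm}

\begin{proof} Let $\Gamma=V\otimes_\sO F$. Its gaussian vector has independent components $x_1,\dots,x_g$, where $x_i$ is the gaussian vector of $V[1/u_i]$. As in \eqref{top}, lemma \ref{gin} (2) gives $\E(x_ix_i^*)\leq(u_i/\pi)X_1^{-1}$.

Define $X_{i+1}$ from $X_i$ and $u_i$ by lemma \ref{absorb}, and let $\tau_i=\frac1n\tr(X_1^{-1}X_i)$. Then $\tau_1=1$ and $Q_{i+1}\tau_{i+1}\leq Q_i\tau_i+Q_{i+1}\psi(u_i)$. So for all $i$,
$$Q_i\tau_i\leq B:=1+\sum_{j\geq 1}Q_{j+1}\psi(u_j).$$

Lift the $a_j$ to $\C$, put $\varphi_i=\sum_{j\geq i}a_jx_j$, and let $\bar S_i$ be the mean over $a$ of $\frac1nS(X_i,\varphi_i)$. Apply theorem \ref{bezout} with $X=X_i$, $x=x_i$ and $\xi=\varphi_{i+1}$. By independence,
$$P_\gen(\La)=\Prob(x_i\in\La^\perp)\,P_{\varphi_{i+1}}(\La).$$
Hence $S_\gen\leq S(X_{i+1},\varphi_{i+1})$, by \ref{absorb} and \ref{S} (2). Keeping only the $N$ points $T=a_i\in\sA$, we obtain
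$$\bar S_i\leq\bar S_{i+1}+\frac{u_i\tau_i}{\pi N}.$$
At the end of the induction, $\varphi_{g+1}=0$. The difference $\deg_{X_{g+1}}\La-\deg_{X_1}\La$ is at most the sum of the logarithms of the $\rk\La$ largest eigenvalues of $X_1^{-1}X_{g+1}$, and $\deg_{X_1}\leq0$. So $\bar S_{g+1}\leq\tau_{g+1}$ by \ref{S} (2). Altogether,
$$\bar S_1\leq\frac{B}{Q_{g+1}}\Big(1+\frac{e^{\delta_0}}{\pi}\sum_{i\geq1}\frac{u_i}{Q_i}\Big).$$

On the other hand, $P_{\varphi_1}(\sO^n)=\theta(V\otimes_\sO M_a)/\theta(\Gamma)$, and $\det X_1=1$. By \ref{S} (1) and \ref{RM}, the left-hand side of the theorem is at most
$$\theta(\Gamma)^{1/n}\,\bar S_1\leq e^{\chi(s)}\Big(1+\frac{e^{\delta_0}}{\pi}\sum_{i\geq1}\frac{u_i}{Q_i}\Big),\qquad \chi(s)=\sum_{i\geq1}(1+Q_{i+1})\psi(u_i).$$
It remains to estimate the two series. The first one is
$$s+1+\frac2s+\frac2{s^2}+\frac1{s^3}+\frac1{4s^4}+\cdots\;\leq\; s+2.65 .$$
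For the second, $\chi(2)=8\psi(2)+17\psi(4)+129\psi(8)+\cdots<0.066<e^{-2}/2$. Each term of $e^s\chi(s)$ decreases for real $s\geq2$, since its logarithmic derivative is at most $1+(i-\pi u_i)/s<0$. So $\chi(s)\leq e^{-s}/2$.
\end{proof}

\subsection{Proof of theorems A and B.} Write the graded pieces of the slope filtration of $E$ as $E_j(\la_j)$, where $E_j$ is semistable of degree $0$ and rank $n_j$. The hermitian lattice $V_j=E_j\otimes\sO$ is semistable, because its underlying euclidean lattice is $E_j\oplus E_j$. Moreover $V_j\otimes_\sO M_a=E_j\otimes M_a$.

Let $m=2g$. Apply \ref{MV} to each $V_j$, use the concavity of $\log$, and sum over $j$. We find a single $a$ such that $M=M_a$ satisfies
\begin{equation}\label{fin}
\sum_j\h(E_j\otimes M)\leq n\Big(\frac{e^{-s}}2+\log\Big(1+\frac{s+2.65}{\pi}\,e^{\delta_0}\Big)\Big).
\end{equation}
Enlarging the norm of $M$ preserves \eqref{fin}. So we may give $M$ any degree $\leq\delta_0$.

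\smallskip
{\it Theorem A.} Take $s=2$, $N=Q_{g+1}$ and $\deg M=\delta_0=0$. The right-hand side of \eqref{fin} is less than $(0.068+0.909)\,n<n$. By \eqref{sub} and \eqref{scale},
$$\h(E\otimes M(\la))\leq\sum_j\h(E_j\otimes M(\la_j+\la))\leq n+m\sum_jn_j(\la_j+\la)^+.$$
This is the upper bound. The lower bound holds for every $M$ of degree $0$, since $\h\geq\deg$ and the sublattice $F^{\geq-\la}E\otimes M(\la)$ has degree $m\sum(\mu_i+\la)^+$.

For odd $m$, add a summand $\Z$ to the lattice found for $m-1$ (to $0$ if $m=1$). By \ref{RM}, this adds $\frac12\sum\h(V_j)\leq\frac12\psi(1)\,n<0.1\,n$ to the left-hand side of \eqref{fin}.

\smallskip
{\it The corollary.} If $E$ is semistable, take $\la=0$ in theorem A. Conversely, the equality $\h=h^1_\theta$ forces $\deg M=0$. The lower bound then gives $m\mu_1^+\leq n$ for all even $m$, so that $\mu_1\leq0$.

\smallskip
{\it Theorem B.} Choose the powers of two $N$ and $s$ so that $e^\delta\leq e^{\delta_0}<2e^\delta$ and $2+|\delta|\leq s<4+2|\delta|$, and take $\deg M=\delta$. Since all $\la_j$ are $\leq0$, \eqref{fin} gives
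$$\h(E\otimes M)\leq n\,e^\delta\Big(0.07+\frac{2\,(6.65+2|\delta|)}{\pi}\Big)\leq n\,(5+2|\delta|)\,e^\delta.\eqno\square$$

\subsection{Complements.}

\begin{rems}\label{opt} 1) {\it The constant in theorem A is at least $\log2$.} For $E=\Z^n$, one has $\h(E\otimes M)=n\,\h(M)$. We claim that $\theta(M)\geq2-o(1)$ for every $M$ of degree $0$ and rank $m\to\infty$.

Differentiating \eqref{RR}, and replacing $M$ by $M^\vee$ if necessary, we may assume that $\pi\,\E\|v\|^2\geq m/4$. Let $p=1-1/\theta(M)$ be the probability that $v\neq0$. For $0<t<1$, Jensen's inequality and \eqref{scale} give
$$p\,\exp\Big(\frac{(1-t)m}{4p}\Big)\leq\frac{\theta(M[t])}{\theta(M)}\leq t^{-m/2}.$$
Since $\log(1/p)\leq1/p$, it follows that $\liminf p\geq(1-t)/(2\log(1/t))$. This tends to $1/2$ as $t\to1$.

\smallskip\noindent 2) {\it Vanishing requires a rank of order $\log n$.} By Minkowski's theorem, a lattice $M$ of rank $m$ and degree $0$ has a non-zero vector of squared norm $\leq m$. Hence $\h(\Z^n(-\eps)\otimes M)\geq n\log(1+\exp(-\pi e^{2\eps}m))$.

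\smallskip\noindent 3) Theorem A also bears on the steps of the filtration. By the proof of the lower bound, the gaussian vector of $E\otimes M(\la)$ lies in $F^{\geq-\la}E\otimes M(\la)$ with probability at least $e^{-n}$, for every $\la$ and however large the even integer $m$ is.
\end{rems}

\end{document}
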